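\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Traveling waves in a mean field learning model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lucas--Moll model describes economic growth by a forward equation for the distribution of knowledge, coupled to a backward equation for the value of knowledge. Papanicolaou, Ryzhik and Velcheva and, independently, Porretta and Rossi have shown that its diffusive version has traveling wave solutions. We give a short, self-contained proof of their result. The search strategy is treated as a function of an agent's rank in the population. This makes the forward equation a local Fisher-KPP equation, and the wave comes from one application of the Schauder theorem on the set of all monotone strategies. The same argument gives an interval of speeds that begins strictly below the Fisher-KPP speed.
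\end{abstract}

\section{Introduction}

This paper is concerned with the mean field game of Lucas and Moll \cite{LM}, in which agents divide their time between producing and searching for someone to learn from. We consider the version of the model where the logarithm $x$ of an agent's knowledge also diffuses \cite{ABLLM,PRV}. The density $\psi(t,x)$ of the agents and the value function $V(t,x)$ then satisfy
\begin{equation}\label{psi}
\psi_t=\kappa\psi_{xx}+\psi(t,x)\int_{-\infty}^x\alpha(s^*(t,y))\psi(t,y)dy-\alpha(s^*(t,x))\psi(t,x)\int_x^\infty\psi(t,y)dy
\end{equation}
and
\begin{equation}\label{V}
\rho V=V_t+\kappa V_{xx}+\max_{s\in[0,1]}\Big[(1-s)e^x+\alpha(s)\int_x^\infty[V(t,y)-V(t,x)]\psi(t,y)dy\Big].
\end{equation}
The constants $\kappa>0$ and $\rho>0$ are the diffusivity and the discount rate. An agent who searches for a fraction $s$ of the time meets others at the rate $\alpha(s)$, and $s^*(t,x)$ is the maximizer in (\ref{V}). We assume throughout that
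\begin{equation}\label{alpha}
\hbox{$\alpha$ is continuous and strictly concave on $[0,1]$,}\qquad\alpha(0)=0,\qquad\alpha'(1)>0,
\end{equation}
where $\alpha'(1)$ is the left derivative, and we write $\alpha_1=\alpha(1)$. In particular, $\alpha$ is strictly increasing. The basic example is $\alpha(s)=\alpha_1\sqrt s$.

An economy that grows at a constant rate $c$ is described by a balanced growth path, that is, by a traveling wave
\begin{equation}\label{wave}
\psi(t,x)=-F'(x-ct),\qquad V(t,x)=e^{ct}Q(x-ct),\qquad s^*(t,x)=s^*(x-ct).
\end{equation}
For $\kappa=0$, such solutions were computed in \cite{LM} and studied rigorously in \cite{BLW1,BLW2}. Our goal is a short proof of the following result for $\kappa>0$.

\begin{thm}\label{main}
Let $\alpha_1>\kappa$ and $\rho\ge2\sqrt{\kappa\alpha_1}$. Then (\ref{psi})--(\ref{V}) has a classical solution of the form (\ref{wave}), with a speed $2\kappa<c<2\sqrt{\kappa\alpha_1}$ and the following properties.
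\begin{itemize}
\item[(i)] The function $F$ is strictly decreasing, $F(-\infty)=1$, $F(+\infty)=0$, and $\int_\R|F'|^2dx<+\infty$.
\item[(ii)] The function $Q$ is strictly increasing, has a finite positive limit as $x\to-\infty$, and
\[
\lim_{x\to+\infty}Q(x)e^{-x}=\frac1{\rho-\kappa}.
\]
Moreover, $A_1e^x\le Q(x)\le A_2e^x+B$ on $\R$, with some constants $A_1,A_2,B>0$.
\item[(iii)] There is a point $x_0\in\R$ such that $s^*=1$ on $(-\infty,x_0]$ and $s^*<1$ on $(x_0,+\infty)$.
\end{itemize}
\end{thm}

For $\alpha(s)=\alpha_1\sqrt s$, with $\alpha_1$ and $\rho$ sufficiently large, this is the main theorem of Papanicolaou, Ryzhik and Velcheva \cite[Theorem 1.1]{PRV}. Existence in the explicit range of parameters above is due to Porretta and Rossi \cite{PR}, whose $\kappa^2$ is our $\kappa$. They assume, in addition to (\ref{alpha}), that $\alpha\in C^2((0,1])$ and $\alpha'(0)=+\infty$. They also show that every balanced growth path satisfies
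\begin{equation}\label{necessary}
2\kappa<c<\min(\rho,\kappa+\alpha_1),
\end{equation}
so the condition $\alpha_1>\kappa$ cannot be relaxed. Both papers prove that their waves obey a speed formula conjectured in \cite{ABLLM}. For the wave constructed here, that formula holds by definition.

\begin{prop}\label{speed}
The wave constructed in the proof of Theorem~\ref{main} satisfies
\begin{equation}\label{critical}
c^2=4\kappa\int_{-\infty}^\infty\alpha(s^*(y))(-F'(y))dy,
\end{equation}
and $-F'(x)/F(x)\to c/(2\kappa)$ as $x\to+\infty$.
\end{prop}

Let us compare the proofs. In \cite{PRV}, the system is truncated to a finite interval and deformed to the Fisher-KPP equation. A series of a priori bounds, uniform in the deformation and in the length of the interval, allows a Leray--Schauder degree argument and then a passage to the whole line. In \cite{PR}, one first prescribes the speed and the strategy $s^*(x)$. The equation for $F$ is then nonlocal, is not translation invariant, and has no comparison principle. A large part of that paper is devoted to the classification of all its solutions and to the study of the critical ones, on which a fixed point argument is then built.

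Two observations let us dispense with the truncation, the a priori bounds for the coupled system, and the theory of the nonlocal equation. The first is that one should prescribe the strategy as a function of the \emph{rank} $u=F(x)$, the fraction of the population ahead of the agent. If $s^*=\sigma(F)$, then $F$ solves a local Fisher-KPP equation, and we simply take its wave of minimal speed. The marginal value $Q'$ solves a linear equation and determines a new strategy $T\sigma$. Thus, $\sigma$ is the only unknown, and it ranges over the monotone functions from $(0,1)$ to $[0,1]$, a set that is already convex and compact.

The second observation concerns the expected benefit of the search, which is infinite when $F$ decays too slowly. There is no need to prevent this by an estimate. The best response to an infinite benefit is to search all the time, and with this convention $T$ is continuous on the whole set of strategies. If everyone searches all the time, then $F$ decays at the rate $\sqrt{\alpha_1/\kappa}>1$, which is fast enough. Hence, the benefit is automatically finite at a fixed point.

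Several ingredients are borrowed. Berestycki, Novikov, Roquejoffre and Ryzhik \cite[Section 2]{BNRR} point out that the particular rank-based strategy $s=F$ makes the forward equation local. What we add is that the equilibrium strategy itself can be sought as a function of the rank. The formulation in terms of $e^{-x}Q'$, with $Q$ recovered at the end from the condition $c<\rho$, comes from \cite{PR}. The phase plane treatment of the local equation is classical \cite{KPP,FM}. Updating the distribution, the value and the strategy in turn is in the spirit of policy iteration \cite{Howard} and of the numerical schemes in \cite{LM,PRV}. No result of these works is used in the proofs.

A change in one definition produces faster waves as well.

\begin{prop}\label{interval}
Under the assumptions of Theorem~\ref{main}, there exists $c_*\in(2\kappa,2\sqrt{\kappa\alpha_1})$ such that a traveling wave with properties (i)--(iii) exists for every speed $c$ with
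\[
c_*\le c<\min(\rho,\kappa+\alpha_1).
\]
For $c>c_*$, the wave can be chosen so that (\ref{critical}) fails.
\end{prop}

The speeds $c\ge2\sqrt{\kappa\alpha_1}$ in this range were obtained in \cite{PR}, and the right endpoint matches (\ref{necessary}). The remaining part appears to be new. It confirms the conjecture in \cite{PR} that noncritical waves exist below the Fisher-KPP speed $2\sqrt{\kappa\alpha_1}$; this gap in the known speeds is also noted in \cite{BNRR}. We do not claim that $c_*$ is the smallest possible speed.

{\bf Organization of the paper.} Section~\ref{sec:model} records the properties of the optimal search time and the equations for a traveling wave. Theorem~\ref{main} is proved in Section~\ref{sec:existence}, and the two propositions are deduced at the end of that section.

\section{The learning model in the moving frame}\label{sec:model}

\subsection{The optimal search time}

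For $I\ge0$, set
\[
H(I)=\max_{s\in[0,1]}\big[1-s+\alpha(s)I\big].
\]
By (\ref{alpha}), the maximizer $S(I)$ is unique, and is therefore continuous in $I$. We have $S(0)=0$ and, by concavity,
\begin{equation}\label{threshold}
S(I)=1\quad\hbox{if and only if}\quad I\ge1/\alpha'(1).
\end{equation}
Using $S(I)$ as a competitor in $H(J)$, and $S(J)$ as a competitor in $H(I)$, gives
\[
\alpha(S(I))(J-I)\le H(J)-H(I)\le\alpha(S(J))(J-I).
\]
Hence, $S$ is nondecreasing, $H$ is $C^1$, and
\begin{equation}\label{envelope}
H'(I)=\alpha(S(I)),\qquad H(I)-IH'(I)=1-S(I).
\end{equation}
We put $S(+\infty)=1$, so that $S$ is continuous and nondecreasing on $[0,+\infty]$. For instance, if $\alpha(s)=\alpha_1\sqrt s$, then $S(I)=\min(1,\alpha_1^2I^2/4)$.

\subsection{The traveling wave system}

It suffices to find a number $c$, a decreasing $F\in C^2(\R)$ with $F(-\infty)=1$ and $F(+\infty)=0$, and an increasing $Q\in C^2(\R)$, such that
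\begin{align}
&-cF'-\kappa F''=F(x)\int_{-\infty}^x\alpha(s^*(y))(-F'(y))dy,\label{twF}\\
&(\rho-c)Q+cQ'-\kappa Q''=e^xH(I),\label{twQ}\\
&s^*=S(I),\qquad I(x)=e^{-x}\int_x^\infty Q'(y)F(y)dy<+\infty.\label{twI}
\end{align}
Indeed, $s^*$ is then continuous, so $F\in C^3(\R)$, and the derivative of (\ref{twF}) is (\ref{psi}) for the functions in (\ref{wave}). By Tonelli's theorem,
\[
\int_x^\infty[Q(y)-Q(x)](-F'(y))dy=\int_x^\infty Q'(y)F(y)dy,
\]
so (\ref{twQ})--(\ref{twI}) say that (\ref{V}) holds, with the maximizer $s^*$.

\section{Existence of a traveling wave}\label{sec:existence}

From now on, $\alpha_1>\kappa$ and $\rho\ge2\sqrt{\kappa\alpha_1}$. In particular, $\rho>\kappa$.

\subsection{The problem with a prescribed strategy}\label{sec:prescribed}

Let $\K\subset L^1(0,1)$ be the set of nondecreasing functions $\sigma:(0,1)\to[0,1]$. It is convex, and it is compact because a uniformly bounded sequence of monotone functions has a pointwise convergent subsequence (Helly's theorem). We will use the following property:
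\begin{equation}\label{monotone}
\hbox{if $\sigma_n\to\sigma$ in $\K$, $u_n\to u\in(0,1)$, and $\sigma$ is continuous at $u$, then $\sigma_n(u_n)\to\sigma(u)$.}
\end{equation}
It holds since, for any small $\eps>0$ and all large $n$, the value $\sigma_n(u_n)$ lies between the averages of $\sigma_n$ over $(u-2\eps,u-\eps)$ and $(u+\eps,u+2\eps)$.

Given $\sigma\in\K$, define
\begin{equation}\label{gc}
g(u)=\int_u^1\alpha(\sigma(v))dv,\qquad c=2\sqrt{\kappa g(0)},\qquad\lambda=\sqrt{g(0)/\kappa}.
\end{equation}
Objects associated with a sequence $\sigma_n$ will carry the index $n$. If $\sigma_n\to\sigma$ in $\K$, then $g_n\to g$ uniformly. Until Section~\ref{sec:identification}, we use only two facts about $c$ and $\lambda$.
\begin{itemize}
\item[(a)] They are nonnegative and continuous on $\K$, and $\lambda$ is the smallest root of the polynomial $P(\mu)=\kappa\mu^2-c\mu+g(0)$.
\item[(b)] We have $\lambda=0$ for $\sigma\equiv0$, and $\lambda>1$ for $\sigma\equiv1$.
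\end{itemize}
The last inequality is the assumption $\alpha_1>\kappa$.

\subsubsection*{The distribution of the agents}

If $s^*=\sigma(F)$, the substitution $v=F(y)$ turns (\ref{twF}) into the local equation
\begin{equation}\label{kpp}
-cF'-\kappa F''=Fg(F).
\end{equation}
The next lemma is essentially the classical construction of a Fisher-KPP wave. We include the proof because $g$ is only Lipschitz, and because we need continuity in $\sigma$.

\begin{lemma}\label{lem:F}
To each $\sigma\in\K\setminus\{0\}$ one can associate a solution $F\in C^2(\R)$ to (\ref{kpp}) such that
\[
F'<0,\qquad F(-\infty)=1,\qquad F(0)=1/2,\qquad F(+\infty)=0,
\]
and $p=-F'/F$ is nondecreasing, with $p(+\infty)=\lambda$. If $\sigma_n\to\sigma$ in $\K\setminus\{0\}$, then $F_n$, $p_n$ and the inverse functions $X_n=F_n^{-1}$ converge pointwise to $F$, $p$ and $X=F^{-1}$.
\end{lemma}

\begin{proof}
We look for $F$ such that $F'=-\sqrt{Y(F)}$, so that $F''=Y'(F)/2$. This leads to the problem
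\begin{equation}\label{Y}
\frac\kappa2Y'=c\sqrt{Y_+}-ug(u)\quad\hbox{for $0\le u\le1$},\qquad Y(1)=0,
\end{equation}
where $Y_+=\max(Y,0)$. The right side is continuous and grows sublinearly in $Y$, so Peano's theorem gives a solution $Y\in C^1([0,1])$. Suppose that $Z\in C^1([0,1])$ satisfies
\[
\frac\kappa2Z'\le c\sqrt{Z_+}-ug(u),\qquad Z(1)\ge0.
\]
Then $Y\le Z$. Indeed, $Y-Z$ is nondecreasing wherever it is positive, so if it were positive somewhere, it would be positive at $u=1$. In particular, the solution to (\ref{Y}) is unique. We may take $Z=\lambda^2u^2$, because $g(u)\le g(0)=c\lambda-\kappa\lambda^2$. We may also take $Z=\alpha_1(1-u)^2/\kappa$, because $g(u)\le\alpha_1(1-u)$. Furthermore, $g>0$ on $[0,1)$, as $\sigma$ is nondecreasing and nonzero. Thus, $Y'<0$ at every point of $(0,1)$ where $Y\le0$, and the existence of such a point would force $Y(1)<0$. Altogether,
\begin{equation}\label{Ybounds}
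0<Y(u)\le\min\Big(\lambda^2u^2,\frac{\alpha_1}\kappa(1-u)^2\Big)\quad\hbox{for $0<u<1$}.
\end{equation}
It follows that
\[
X(u)=\int_u^{1/2}\frac{dv}{\sqrt{Y(v)}}
\]
is a decreasing $C^2$ diffeomorphism of $(0,1)$ onto $\R$. Its inverse $F$ solves (\ref{kpp}), has the required values at $0$ and $\pm\infty$, and satisfies $0<p\le\lambda$.

In terms of $p$, equation (\ref{kpp}) reads
\begin{equation}\label{riccati}
\kappa p'=\kappa p^2-cp+g(F).
\end{equation}
Thus, $p'$ is bounded and locally Lipschitz, and differentiation gives
\[
\kappa\big(e^{cx/\kappa}F^2p'\big)'=e^{cx/\kappa}F^2\,\big(g(F)\big)'\ge0\quad\hbox{a.e.}
\]
Since $c^2\ge4\kappa g(0)>0$, the function $e^{cx/\kappa}F^2p'$ tends to zero as $x\to-\infty$. Hence, $p'\ge0$. By (\ref{riccati}), the limit $p(+\infty)\le\lambda$ must be a root of $P$, so it equals $\lambda$.

Finally, let $\sigma_n\to\sigma$. By (\ref{Y}) and (\ref{Ybounds}), the functions $Y_n$ are bounded in $C^1([0,1])$. Every uniform limit of a subsequence solves (\ref{Y}), so $Y_n\to Y$ uniformly, by uniqueness. As $Y>0$ on $(0,1)$, we get $X_n\to X$ pointwise. Strict monotonicity then gives $F_n\to F$, and therefore $p_n=\sqrt{Y_n(F_n)}/F_n\to p$.
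\end{proof}

\subsubsection*{The marginal value of knowledge}

With this $F$, put $s(x)=\sigma(F(x))$ and consider the linear equation
\begin{equation}\label{z}
(\rho-\kappa)z+(c-2\kappa)z'-\kappa z''+\alpha(s)Fz=1-s.
\end{equation}
We will see in Section~\ref{sec:identification} that, when $s$ is optimal, this is the derivative of (\ref{twQ}), written for $z=e^{-x}Q'$.

\begin{lemma}\label{lem:z}
To each $\sigma\in\K\setminus\{0\}$ one can associate a solution $z\in W^{2,\infty}(\R)$ to (\ref{z}) such that
\[
0\le z\le\frac1{\rho-\kappa},\qquad z(+\infty)=\frac{1-\sigma(0+)}{\rho-\kappa}.
\]
If $\sigma\equiv1$, then $z\equiv0$; otherwise, $z>0$ on $\R$. If $\sigma_n\to\sigma$ in $\K\setminus\{0\}$, then $z_n\to z$ pointwise.
\end{lemma}

\begin{proof}
Set $M=\rho-\kappa+\alpha_1$, $b=c-2\kappa$ and $m=\alpha_1-\alpha(s)F$. Then $0\le m\le\alpha_1<M$, and (\ref{z}) becomes
\[
Mz+bz'-\kappa z''=1-s+mz.
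\]
The operator on the left has the positive Green's function
\[
G(x)=\frac1D\exp\Big(\frac{bx-D|x|}{2\kappa}\Big),\qquad D=\sqrt{b^2+4\kappa M},\qquad\int_\R G\,dx=\frac1M.
\]
Define
\[
z=\sum_{j=0}^\infty\zeta_j,\qquad\zeta_0=G*(1-s),\qquad\zeta_{j+1}=G*(m\zeta_j).
\]
As $0\le\zeta_j\le\alpha_1^j/M^{j+1}$, the series converges uniformly in $x$ and $\sigma$, and $0\le z\le1/(\rho-\kappa)$. Its sum satisfies $z=G*(1-s+mz)$. Hence, $z$ solves (\ref{z}), and it lies in $W^{2,\infty}(\R)$ since $G'\in L^1(\R)$. If $\sigma\equiv1$, all terms vanish. Otherwise, $z\ge\zeta_0>0$.

The two limits may be taken term by term. As $x\to+\infty$, we have $s\to\sigma(0+)$ and $m\to\alpha_1$, so $\zeta_j\to(1-\sigma(0+))\alpha_1^j/M^{j+1}$, by induction and dominated convergence. If $\sigma_n\to\sigma$, then $G_n\to G$ in $L^1(\R)$, while $s_n\to s$ and $m_n\to m$ outside a countable set, by (\ref{monotone}) and Lemma~\ref{lem:F}. The same induction shows that each term of the series converges pointwise.
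\end{proof}

\subsection{The fixed point argument}\label{sec:fixed}

For $\sigma\in\K\setminus\{0\}$, we define the benefit of the search and the updated strategy by
\begin{equation}\label{T}
I(x)=e^{-x}\int_x^\infty e^yz(y)F(y)dy\in[0,+\infty],\qquad(T\sigma)(u)=S\big(I(X(u))\big).
\end{equation}
For $\sigma\equiv0$, we set $T\sigma\equiv1$. Since $I$ and $X$ are nonincreasing and $S$ is nondecreasing, $T$ maps $\K$ into itself.

\begin{lemma}\label{lem:I}
If $\lambda>1$, then $I$ is finite. If $\lambda\le1$ and $\sigma\not\equiv0$, then $I\equiv+\infty$. In particular, $T\sigma\equiv1$ whenever $\lambda\le1$.
\end{lemma}

\begin{proof}
The first claim holds because $z$ is bounded and $-F'/F\to\lambda$ as $x\to+\infty$. If $\lambda\le1$, then $\sigma\not\equiv1$ by (b), so $\sigma(0+)<1$ and $z(+\infty)>0$. In addition, $p\le1$ gives $F(y)\ge e^{-y}/2$ for $y\ge0$. Thus, the integral in (\ref{T}) diverges.
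\end{proof}

\begin{lemma}\label{lem:T}
The map $T:\K\to\K$ is continuous.
\end{lemma}

\begin{proof}
Let $\sigma_n\to\sigma$. If $\sigma\equiv0$, then $\lambda_n\to0$, and $T\sigma_n\equiv1\equiv T\sigma$ for large $n$. Otherwise, we may assume that all $\sigma_n$ are nonzero. Fix $u\in(0,1)$ and set $x_n=X_n(u)$ and $x=X(u)$, so that $x_n\to x$. It is enough to show that
\begin{equation}\label{Iconv}
I_n(x_n)\to I(x)\quad\hbox{in $[0,+\infty]$},
\end{equation}
for then $T\sigma_n\to T\sigma$ pointwise, and hence in $L^1(0,1)$. By Lemmas~\ref{lem:F} and~\ref{lem:z},
\[
{\bf1}_{\{y>x_n\}}e^yz_n(y)F_n(y)\to{\bf1}_{\{y>x\}}e^yz(y)F(y)\quad\hbox{for all $y\ne x$}.
\]
If $\lambda\le1$, then $I(x)=+\infty$, and (\ref{Iconv}) follows from Fatou's lemma. If $\lambda>1$, choose $L$ and $\mu$ such that $p(L)>\mu>1$. For large $n$, we have $p_n(L)>\mu$, and so $p_n>\mu$ on $[L,+\infty)$ by monotonicity. Consequently,
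\[
0\le e^yz_n(y)F_n(y)\le\frac{e^y}{\rho-\kappa}\min\big(1,e^{-\mu(y-L)}\big).
\]
The right side is integrable on $\R$, and (\ref{Iconv}) follows by dominated convergence.
\end{proof}

The Schauder theorem states that a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem 11.1]{GT}. Thus, there exists $\sigma\in\K$ with $T\sigma=\sigma$. Every such $\sigma$ satisfies
\begin{equation}\label{nondegenerate}
\lambda>1,\qquad\sigma\not\equiv0,\qquad\sigma\not\equiv1.
\end{equation}
Indeed, $\lambda\le1$ would give $\sigma=T\sigma\equiv1$ by Lemma~\ref{lem:I}, and then $\lambda>1$ by (b). So $\lambda>1$, and $\sigma\not\equiv0$, again by (b). If $\sigma\equiv1$, then $z\equiv0$, hence $I\equiv0$ and $T\sigma\equiv0$, which is also impossible.

\subsection{Identification of the traveling wave}\label{sec:identification}

Let $\sigma$ be a fixed point of $T$, with the associated $c$, $F$, $z$ and $I$. By (\ref{gc}) and (\ref{nondegenerate}), we have $\kappa<g(0)<\alpha_1$, that is,
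\begin{equation}\label{cbounds}
2\kappa<c<2\sqrt{\kappa\alpha_1}\le\rho.
\end{equation}
Of these bounds, only $c<\rho$ is needed in the rest of the proof.

\subsubsection*{The profile and the transition point}

By (\ref{nondegenerate}) and Lemmas~\ref{lem:z} and~\ref{lem:I}, the function $q=e^xz$ is positive and $qF\in L^1(\R)$. Therefore, $I$ is $C^1$ and decreases strictly from $+\infty$ to $0$. The monotone function $\sigma$ agrees almost everywhere, and hence everywhere, with the continuous function $S(I(X))$. Thus,
\[
s^*:=\sigma(F)=S(I).
\]
In view of (\ref{threshold}), property (iii) holds, with $x_0$ defined by $I(x_0)=1/\alpha'(1)$. Since $s^*=\sigma(F)$, equation (\ref{kpp}) is the same as (\ref{twF}). Property (i) follows from Lemma~\ref{lem:F} and the bound
\[
\int_\R|F'|^2dx\le\lambda\int_\R F(-F')dx=\frac\lambda2.
\]

\subsubsection*{The value function}

As $s^*$ is continuous, we have $z\in C^2(\R)$, and (\ref{z}) can be written as
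\begin{equation}\label{q}
(\rho-c)q+cq'-\kappa q''=(1-s^*)e^x-\alpha(s^*)Fq=\big(e^xH(I)\big)'.
\end{equation}
The second equality comes from (\ref{envelope}) and the identity $I'=-I-e^{-x}qF$. Now, define
\begin{equation}\label{Q}
Q=\frac{e^xH(I)-cq+\kappa q'}{\rho-c}.
\end{equation}
Equation (\ref{q}) says that $Q'=q>0$. Hence, (\ref{Q}) is exactly (\ref{twQ}), and (\ref{twI}) holds as well.

It remains to check the limits and the bounds in (ii). Since $z$ and $z'$ are bounded, $q$ and $q'$ tend to zero as $x\to-\infty$. We also have $H(I)=\alpha_1I$ for $x\le x_0$, so
\[
Q(-\infty)=\frac{\alpha_1}{\rho-c}\int_\R qF\,dy\in(0,+\infty).
\]
On the right, $\sigma(0+)=s^*(+\infty)=S(0)=0$. By L'H\^opital's rule and Lemma~\ref{lem:z},
\[
\lim_{x\to+\infty}Q(x)e^{-x}=z(+\infty)=\frac1{\rho-\kappa}.
\]
The positive continuous function $Qe^{-x}$ tends to $+\infty$ on the left and to a positive limit on the right, so it is bounded below by some $A_1>0$. Integrating the inequality $Q'\le e^x/(\rho-\kappa)$ gives the upper bound, with $A_2=1/(\rho-\kappa)$ and $B=Q(-\infty)$. Theorem~\ref{main} is proved.\qed

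\subsubsection*{The proof of Proposition~\ref{speed}}

After the substitution $v=F(y)$, the integral in (\ref{critical}) becomes $g(0)$, so (\ref{critical}) is the definition of $c$ in (\ref{gc}). By Lemma~\ref{lem:F}, the limit of $-F'/F$ is $\lambda=c/(2\kappa)$.\qed

\subsubsection*{The proof of Proposition~\ref{interval}}

The fixed points of $T$ form a nonempty compact set. Let $c_*$ be the maximum of $c$ on this set. It is the speed of a wave, and it satisfies (\ref{cbounds}). Given $c_0$ with $c_*<c_0<\min(\rho,\kappa+\alpha_1)$, replace the definitions of $c$ and $\lambda$ in (\ref{gc}) by
\[
c=\max\big(c_0,2\sqrt{\kappa g(0)}\big),\qquad\lambda=\frac{c-\sqrt{c^2-4\kappa g(0)}}{2\kappa}.
\]
Then (a) still holds, and $\lambda=0$ for $\sigma\equiv0$. For $\sigma\equiv1$, we have $2\kappa<c<\kappa+\alpha_1$, so $P(1)>0$ and $P'(1)<0$, which means that $\lambda>1$. Thus, (b) holds too. Sections~\ref{sec:prescribed} and~\ref{sec:fixed} therefore apply without change, and the modified map has a fixed point $\sigma$ that satisfies (\ref{nondegenerate}).

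If $2\sqrt{\kappa g(0)}\ge c_0$ for this $\sigma$, then the two definitions of $c$ agree at $\sigma$. In that case, $\sigma$ would be a fixed point of the original map with a speed larger than $c_*$, which is impossible. Hence, $c=c_0>2\sqrt{\kappa g(0)}$. Since $c_0<\rho$, the argument that follows (\ref{cbounds}) gives a traveling wave with the speed $c_0$ and properties (i)--(iii). It does not satisfy (\ref{critical}), because $c_0^2>4\kappa g(0)$.\qed

\end{document}
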